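# A short proof of the dimension free bound for Laplace approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spokoiny (2022) bounded the error of Laplace approximation in terms of an effective dimension $\mathtt p_G$. This note gives an elementary proof of his main theorem that takes about one page. It rests on one observation: the prior mass of an ellipsoid of radius $z$, suitably normalized, is at most $(ez^2/\mathtt p_G)^{\mathtt p_G/2}$. Both the concentration of the posterior and the total variation bound then reduce to one exponential integral. No concentration inequality or functional inequality is needed. The proof removes one hypothesis of the theorem and improves its constant. The rates $\sqrt{\mathtt p_G^3/n}$ and $\mathtt p_G^3/n$ follow with their original constants.

*MSC Subject Classification:* Primary 62F15. Secondary 60E15.

## 1 Introduction

Laplace approximation replaces a density by the Gaussian law with the same mode and the same Hessian of the log-density at the mode. Error bounds with explicit dependence on the dimension were obtained by Dehaene (2019) and Helin and Kretschmann (2022). Spokoiny (2022), cited below as [S], showed that a Gaussian prior allows the dimension to be replaced by a trace $\mathtt p_G$, which can be much smaller. His main result, [S, Theorem 2.1], is the subject of this note.

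Kasprzak, Giordano and Broderick (2025) and Katsevich (2025) obtained sharper rates from a local log-Sobolev inequality. Katsevich and Spokoiny (2025) extended these rates to an effective dimension, and Peiretti and Kasprzak (2026) treated skewed approximations. These results require control of derivatives throughout a neighborhood of the mode. They do not contain [S, Theorem 2.1], whose smoothness condition involves only function values. The closest work is the concentration theorem of Katsevich and Spokoiny (2025, Section 2.2), which corrects two small errors in Spokoiny's concentration argument; see Remark 2.2.

### 1.1 Motivation: the prior as a volume

Away from the mode, concavity guarantees only linear decay of the log-likelihood. With a flat prior on $\mathbb R^d$ this is enough, because a ball of radius $z$ has volume proportional to $z^d$. With a Gaussian prior, volume should be measured by the prior. We show that the same argument then works with $\mathtt p_G$ in place of $d$.

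### 1.2 Challenges

**Tails.** In [S], the posterior tail is written as a Gaussian expectation of a rapidly growing function. Bounding it takes a gradient estimate on the boundary of the local set, a deviation inequality for Gaussian quadratic forms, and integration by parts. The tail of the approximating Gaussian law is bounded separately.

**Normalization.** The local error is estimated by interpolating between the two densities and changing variables. Two-sided bounds for numerators and denominators are then combined. The whole argument fills Sections A.1–A.6 of [S] and draws on its Appendix B.

### 1.3 This paper's contributions

**Volume growth.** Proposition A.1 shows that $\mathtt p_G$ acts as a volume exponent. Its proof is the inequality between the arithmetic and geometric means, followed by Markov's inequality.

**One tail estimate.** Proposition A.2 controls the posterior and Gaussian tails together. Each assertion of the theorem follows from it in a few lines. The complete proof is in Sections A.1–A.3.

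**Full strength.** The condition $\omega\,\mathtt p_G\le 2/3$ of [S] is not needed, and the constant $0.75$ becomes $0.5$. All $\mathtt x>0$ and $\mathtt p_G>0$ are covered. By comparison, the tail estimate in [S] assumes $\mathtt x\ge2$, and its concentration step needs $\mathtt p_G$ large enough to absorb a factor $4$.

**Borrowed ingredients.** Linear growth outside the local set comes from [S, Section A.4]. We use it in the chord form found in Katsevich (2025) and Brunel (2026). Gaussian determinant bounds and the lower bound on the local mass appear in [S, Sections A.2 and A.5]. Bounding the mass of a ball through a Laplace transform is classical. Inequality (A.4) is standard in the stability theory of posteriors; see Sprungk (2020). We are not aware of an earlier use of the volume bound in this problem.

Section 2 states the results, and Appendix A proves them. The further results of [S], on general homogeneous majorants, Kullback–Leibler divergence, the posterior mean and inverse problems, are not treated here.

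## 2 Dimension free bounds for Laplace approximation

### 2.1 Setup and conditions

Let $\boldsymbol X$ have a density proportional to $e^{f}$ on $\mathbb R^d$. Suppose that $f$ is twice differentiable and attains its maximum at $\boldsymbol x^*$, and that $D_G^2=-\nabla^2f(\boldsymbol x^*)$ is positive definite. With $\boldsymbol\gamma_G\sim\mathcal N(0,D_G^{-2})$, put

$$
\mathcal I(g)=\mathbb E\,g(\boldsymbol X-\boldsymbol x^*),\qquad \mathcal I_G(g)=\mathbb E\,g(\boldsymbol\gamma_G).
$$

The conditions below are those of [S].

#### 2.1.1 Concavity

$(\mathcal C_0)$ *For some matrix $G^2$ with $0\le G^2\le D_G^2$, the function $u\mapsto f(\boldsymbol x^*+u)+\|Gu\|^2/2$ is concave.*

This holds for a concave log-likelihood and a Gaussian prior with precision $G^2$. Write $D^2=D_G^2-G^2$.

#### 2.1.2 Effective dimension

For $\mathtt x>0$ and $0<\nu\le1$, define

$$
\mathtt p_G=\operatorname{tr}(D^2D_G^{-2}),\qquad
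\mathtt r_G=2\sqrt{\mathtt p_G}+\sqrt{2\mathtt x},\qquad
\mathcal U=\{u:\|Du\|\le\nu^{-1}\mathtt r_G\}.
$$

The value suggested in [S] is $\nu=2/3$.

#### 2.1.3 Local smoothness

Let

$$
\delta(u)=f(\boldsymbol x^*+u)-f(\boldsymbol x^*)+\|D_Gu\|^2/2,
$$

and let $\omega$ be the smallest nonnegative number such that

$$
|\delta(u)|\le\omega\|Du\|^2/2,\qquad u\in\mathcal U. \tag{2.1}
$$

If $D=0$, then (2.1) makes $\boldsymbol X$ exactly Gaussian. We therefore assume $\mathtt p_G>0$.

### 2.2 Error bounds

#### 2.2.1 General bounds

**Theorem 2.1.** *Suppose $(\mathcal C_0)$ and $\omega\le\min(1/2,\,1-\nu^2)$. Then*

$$
\mathbb P(\boldsymbol X-\boldsymbol x^*\notin\mathcal U)\le e^{-\mathtt x}, \tag{2.2}
$$

*and every measurable $g$ with $|g|\le1$ satisfies*

$$
|\mathcal I(g)-\mathcal I_G(g)|\le2\Bigl\{(1-\omega)^{-\mathtt p_G/2}-1+\frac1{e^{\mathtt x}-1}\Bigr\}. \tag{2.3}
$$

The next statement contains [S, Theorem 2.1] in its original form.

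**Corollary 2.2.** *Suppose $(\mathcal C_0)$ and let $\nu=2/3$. If $\omega\le1/3$, then (2.2) holds. For any $\omega<1$, put $\diamondsuit=0.75\,\omega\,\mathtt p_G/(1-\omega)$. Then, for $|g|\le1$,*

$$
|\mathcal I(g)-\mathcal I_G(g)|\le\frac{2(\diamondsuit+e^{-\mathtt x})}{1-\diamondsuit-e^{-\mathtt x}},
\qquad
|\mathcal I(g)-\mathcal I_G(g)|\le4(\diamondsuit+e^{-\mathtt x}), \tag{2.4}
$$

*where the first bound is asserted when its denominator is positive. Under the conditions of Theorem 2.1, these bounds hold for any $\nu$ and with $0.5$ in place of $0.75$.*

**Remark 2.1.** For general $\nu$, the tail estimate of [S] assumes $\omega\le1-\nu$. Our weaker condition $\omega\le1-\nu^2$ cannot be relaxed in (2.2). To see this, take $d=1$, $G=0$, $0<a<1/2$, and

$$
f(u)=-(1-a)u^2/2-a(1-\cos u).
$$

This function is concave, with $D=1$ and $\omega\le a$. The density of $\boldsymbol X$ is within constant factors of that of $\mathcal N(0,(1-a)^{-1})$. Hence $\log\mathbb P(\boldsymbol X\notin\mathcal U)\sim-(1-a)\nu^{-2}\mathtt x$ as $\mathtt x\to\infty$, and (2.2) fails for large $\mathtt x$ if $a>1-\nu^2$. Thus the implication from $\omega\le1/3$ to (2.2) is valid exactly when $\nu^2\le2/3$.

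**Remark 2.2.** Katsevich and Spokoiny (2025) bound the mass outside the radius $3\sqrt{\mathtt p_G}+3a$ by $e^{-3a^2}/3$. They assume $\omega\le1/3$ at this radius, $a\ge1$, and a normalization that forces $\mathtt p_G\ge1$. Their bound follows from (2.2) with $\nu^2=2/3$ and $\sqrt{2\mathtt x}=(\sqrt6-2)\sqrt{\mathtt p_G}+\sqrt6\,a$, because then $\mathtt x\ge3a^2+6-2\sqrt6>3a^2+\log3$.

#### 2.2.2 Bounds under self-concordance

For $m=3,4$, the self-concordance conditions of [S] can be written as follows, with $n$ the sample size.

$(\mathcal S_m)$ *The function $f$ is $m$ times continuously differentiable, and for all $u\in\mathcal U$ and $t\in[0,1]$,*

$$
|\langle\nabla^mf(\boldsymbol x^*+tu),u^{\otimes m}\rangle|\le\mathsf c_m\,n^{1-m/2}\|Du\|^m .
$$

The same tail estimate gives [S, Theorem 2.4].

**Theorem 2.3.** *Let $\nu=2/3$. Suppose $(\mathcal C_0)$, $(\mathcal S_3)$ and $\mathsf c_3\mathtt r_Gn^{-1/2}\le3/4$. Then every Borel set $A$ satisfies*

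$$
|\mathbb P(\boldsymbol X-\boldsymbol x^*\in A)-\mathbb P(\boldsymbol\gamma_G\in A)|\le2\mathsf c_3\sqrt{\frac{(\mathtt p_G+1)^3}{n}}+4e^{-\mathtt x}. \tag{2.5}
$$

*If also $(\mathcal S_4)$ holds and $A=-A$, then*

$$
|\mathbb P(\boldsymbol X-\boldsymbol x^*\in A)-\mathbb P(\boldsymbol\gamma_G\in A)|\le\frac{\mathsf c_3^2(\mathtt p_G+2)^3+2\mathsf c_4(\mathtt p_G+1)^2}{2n}+4e^{-\mathtt x}. \tag{2.6}
$$

## A Tools and proofs

Write $p=\mathtt p_G$ and $r=\mathtt r_G$. From now on, $\mathbb E$ denotes expectation under $Q=\mathcal N(0,D_G^{-2})$. Set

$$
\xi(u)=\|Du\|,\qquad w=e^{\delta},\qquad Z=\mathbb Ew,\qquad V=\xi^2/2-\delta .
$$

The law of $\boldsymbol X-\boldsymbol x^*$ has density $w/Z$ with respect to $Q$. Since $V(u)=f(\boldsymbol x^*)-f(\boldsymbol x^*+u)-\|Gu\|^2/2$, condition $(\mathcal C_0)$ says that $V$ is convex. As $V(0)=0$,

$$
V(tu)\ge tV(u),\qquad t\ge1. \tag{A.1}
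$$

Under $Q$, the variable $\xi^2$ has the law of $\sum_j\lambda_j\gamma_j^2$. Here the $\gamma_j$ are independent standard normal variables, and the $\lambda_j\in[0,1]$ are the eigenvalues of $D_G^{-1}D^2D_G^{-1}$. In particular, $\mathbb E\xi^2=\sum_j\lambda_j=p$.

The arguments use only $Q$, $w$ and the $\lambda_j$. They therefore also apply when $d=\infty$, $p<\infty$, and the posterior is defined by its density $w/Z$.

### A.1 Volume growth

Define the measure $\mu$ by $d\mu=e^{\xi^2/2}\,dQ$. It is a multiple of $e^{-\|Gu\|^2/2}\,du$, the possibly improper prior centered at the mode.

**Proposition A.1.** *For all $s,z>0$,*

$$
\mathbb E\,e^{(1-s)\xi^2/2}\le s^{-p/2},\qquad \mu(\xi\le z)\le(ez^2/p)^{p/2}. \tag{A.2}
$$

*Proof.* The weighted inequality between the arithmetic and geometric means gives $1-\lambda+\lambda s\ge s^\lambda$ for $\lambda\in[0,1]$. Hence

$$
\int e^{-s\xi^2/2}\,d\mu=\mathbb E\,e^{(1-s)\xi^2/2}=\prod_j(1-\lambda_j+\lambda_js)^{-1/2}\le s^{-p/2}.
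$$

By Markov's inequality, $\mu(\xi\le z)\le e^{sz^2/2}s^{-p/2}$. Take $s=p/z^2$. ∎

### A.2 The tail integral

**Proposition A.2.** *Let $1/2\le\nu^2\le1$, and suppose that $\delta\le(1-\nu^2)\xi^2/2$ on $\mathcal U$. Then*

$$
T:=\mathbb E\bigl[\max(w,1)\,\mathbf 1_{\mathcal U^c}\bigr]\le\frac{e^{-p/4}\,Q(\mathcal U)}{e^{\mathtt x}-1}. \tag{A.3}
$$

*Proof.* Put $\eta=\nu\xi$, $q=\sqrt p$ and $h=\sqrt{2\mathtt x}$. Then $\mathcal U=\{\eta\le r\}$ and $r=2q+h$.

By assumption, $V\ge\eta^2/2$ on $\mathcal U$. For $u\notin\mathcal U$, (A.1) gives

$$
V(u)\ge\frac\eta r\,V\Bigl(\frac{ru}{\eta}\Bigr)\ge\frac{r\eta}2 .
$$

Also $\xi^2/2\ge r\eta/2$ there. Thus $\max(w,1)\le e^{\xi^2/2}e^{-r\eta/2}$ outside $\mathcal U$.

By (A.2) and the inequality $y\le e^{y/e}$,

$$
\mu(\eta\le t)\le2^{p/2}(\sqrt e\,t/q)^p\le2^{p/2}e^{qt/\sqrt e}\le2^{p/2}e^{2qt/3}.
$$

Writing $e^{-r\eta/2}=\frac r2\int_\eta^\infty e^{-rt/2}\,dt$, we obtain

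$$
T\le\frac r2\int_r^\infty e^{-rt/2}\mu(\eta\le t)\,dt
\le\frac{2^{p/2}e^{-r(r/2-2q/3)}}{1-4q/(3r)}
\le\frac{e^{-p/4-qh-\mathtt x}}{1-4q/(3r)} .
$$

The last step uses $r(r/2-2q/3)=2p/3+4qh/3+\mathtt x$ and $\frac12\log2\le\frac23-\frac14$.

It remains to absorb the denominator. Markov's inequality gives $Q(\mathcal U)\ge1-p/r^2\ge1-q/(2r)$, so

$$
\Bigl(1-\frac{4q}{3r}\Bigr)Q(\mathcal U)\ge1-\frac{2q}r=\frac hr .
$$

Since $1-e^{-\mathtt x}\le\min(1,h^2/2)$,

$$
(1-e^{-\mathtt x})\,\frac rh=(1-e^{-\mathtt x})\Bigl(1+\frac{2q}h\Bigr)\le1+qh\le e^{qh}.
$$

The last three displays give (A.3). ∎

### A.3 Finalizing the proof of Theorem 2.1

Increase $\nu$ to $\sqrt{1-\omega}$, keeping the number $\omega$ fixed. This shrinks $\mathcal U$ and preserves (2.1), so it suffices to treat this case. Proposition A.2 now applies.

**Concentration.** On $\mathcal U$ we have $w\ge e^{-\xi^2/4}$. Conditioning on $\mathcal U$, a sublevel set of $\xi$, cannot increase the mean of $\xi^2$. By Jensen's inequality and (A.3),

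$$
\mathbb E[w\mathbf 1_{\mathcal U}]\ge Q(\mathcal U)\,e^{-p/4}\ge(e^{\mathtt x}-1)\,\mathbb E[w\mathbf 1_{\mathcal U^c}].
$$

Adding $\mathbb E[w\mathbf 1_{\mathcal U^c}]$ to both sides gives $Z\ge e^{\mathtt x}\,\mathbb E[w\mathbf 1_{\mathcal U^c}]$, which is (2.2).

**Total variation.** For $|g|\le1$,

$$
|\mathcal I(g)-\mathcal I_G(g)|\le\mathbb E|w/Z-1|\le|1-Z|+\mathbb E|w-1|\le2\,\mathbb E|w-1|. \tag{A.4}
$$

On $\mathcal U$ we have $|w-1|\le e^{\omega\xi^2/2}-1$, and everywhere $|w-1|\le\max(w,1)$. Therefore (A.2) with $s=1-\omega$ and (A.3) give

$$
\mathbb E|w-1|\le(1-\omega)^{-p/2}-1+\frac1{e^{\mathtt x}-1}.
$$

This proves (2.3). ∎

### A.4 Proof of Corollary 2.2

Assume the conditions of Theorem 2.1 and put $y=0.5\,\omega p/(1-\omega)$. If $y+e^{-\mathtt x}<1$, then $(1-\omega)^{-p/2}\le e^y\le(1-y)^{-1}$. The expression in braces in (2.3) is thus at most

$$
\frac y{1-y}+\frac{e^{-\mathtt x}}{1-e^{-\mathtt x}}\le\frac{y+e^{-\mathtt x}}{1-y-e^{-\mathtt x}} .
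$$

This gives the first bound in (2.4), with $y\le\diamondsuit$ in place of $\diamondsuit$. The second bound follows when $y+e^{-\mathtt x}\le1/2$. Otherwise it is trivial, since its left side is at most $2$.

For $\nu=2/3$, Theorem 2.1 covers all $\omega\le1/2$, and hence the range $\omega\le1/3$ considered in [S]. For completeness, let $1/2<\omega<1$. We may assume $\diamondsuit+e^{-\mathtt x}<1/2$, as otherwise (2.4) is trivial. Since $\diamondsuit\ge3p/4$, we have $p<2/3$ and $\mathtt x>\log2$.

Outside $\mathcal U$, this gives $\xi^2>9\mathtt x/2>2$. Together with (2.1), it shows that $1-w\le\xi^2/2$ everywhere. Moreover, $V\ge0$ by (2.1) and (A.1), so $w\le e^{\xi^2/2}$. Consequently,

$$
\mathbb E|w-1|\le\prod_j(1-\lambda_j)^{-1/2}-1\le(1-p)^{-1/2}-1\le\frac1{1-3p/4}-1\le\frac{\diamondsuit}{1-\diamondsuit},
$$

where the third inequality holds for $p\le8/9$. Now apply (A.4). ∎

### A.5 Proof of Theorem 2.3

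Put $k=\mathsf c_3n^{-1/2}$ and $\Delta=k(p+1)^{3/2}$. Both bounds are trivial unless $\Delta<\sqrt2$ and $\mathtt x>\log2$, which we now assume. As in Katsevich (2025, Section 2), we adapt the radius to the size of the error. With the convention $2/0=\infty$, let

$$
\mathtt x'=\min(\mathtt x,2/\Delta),\qquad r'=2\sqrt p+\sqrt{2\mathtt x'},\qquad
\mathcal U'=\{\xi\le\sqrt{3/2}\;r'\}\subseteq\mathcal U .
$$

On $\mathcal U'$, Taylor's formula gives $|\delta|\le k\xi^3/6\le\omega'\xi^2/2$, where $\omega'=kr'/\sqrt6<1/3$. Apply Proposition A.2 with $\mathtt x'$ and $\nu^2=2/3$. Since $e^y-1\ge\max(y,y^2)$ for $y\ge0$,

$$
\mathbb E\bigl[|w-1|\,\mathbf 1_{(\mathcal U')^c}\bigr]\le\frac1{e^{\mathtt x'}-1}\le2e^{-\mathtt x}+\min(\Delta/2,\Delta^2/4). \tag{A.5}
$$

By the Cauchy–Schwarz inequality, $r'\le\sqrt{(p+1)(4+2\mathtt x')}$. Hence $\omega'p\le2\sqrt{(\Delta^2+\Delta)/6}\le4/\sqrt6$, and (A.2) yields

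$$
\mathbb E\,e^{\omega'\xi^2/2}\le(1-\omega')^{-p/2}\le e^{3\omega'p/4}<4 .
$$

Tilting by $e^{\omega'\xi^2/2}$ multiplies the variance of $\gamma_j$ by $(1-\omega'\lambda_j)^{-1}\le3/2$. It follows that

$$
\mathbb E\,\xi^me^{\omega'\xi^2/2}\le4\,(3/2)^{m/2}\,\mathbb E\xi^m,\qquad m\ge0 .
$$

The moments we need are

$$
\mathbb E\xi^4=p^2+2\sum_j\lambda_j^2\le(p+1)^2,\qquad
\mathbb E\xi^6=p^3+6p\sum_j\lambda_j^2+8\sum_j\lambda_j^3\le(p+2)^3,
$$

and $\mathbb E\xi^3\le(\mathbb E\xi^4)^{3/4}\le(p+1)^{3/2}$.

**General sets.** By (A.4) with $g=2\cdot\mathbf 1_A-1$, the left side of (2.5) is at most $\mathbb E|w-1|$. On $\mathcal U'$,

$$
|w-1|\le|\delta|e^{|\delta|}\le k\xi^3e^{\omega'\xi^2/2}/6 .
$$

The right side has expectation at most $\frac23(3/2)^{3/2}\Delta\le3\Delta/2$. Adding (A.5) proves (2.5).

**Symmetric sets.** As in [S], symmetry cancels the cubic term. If $A=-A$, we may replace $w$ in (A.4) by $\bar w(u)=\{w(u)+w(-u)\}/2$. The bound (A.5) also holds for $\bar w$, by symmetry of $Q$ and $\mathcal U'$.

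On $\mathcal U'$, condition $(\mathcal S_4)$ gives $|\delta(u)+\delta(-u)|/2\le\mathsf c_4\xi^4/(24n)$. Using $|e^\delta-1-\delta|\le\delta^2e^{|\delta|}/2$, we obtain

$$
|\bar w-1|\le\frac{\mathsf c_4\xi^4}{24n}+\frac{k^2\xi^6}{72}\,e^{\omega'\xi^2/2}\qquad\text{on }\mathcal U'.
$$

Therefore

$$
\mathbb E|\bar w-1|\le\frac{\mathsf c_4(p+1)^2}{24n}+\Bigl(\frac3{16}+\frac14\Bigr)k^2(p+2)^3+2e^{-\mathtt x},
$$

which implies (2.6). ∎

## References

Brunel, V.-E. (2026). Bernstein–von Mises theorem for log-concave posteriors. arXiv:2602.10256.

Dehaene, G. P. (2019). A deterministic and computable Bernstein–von Mises theorem. arXiv:1904.02505.

Helin, T. and Kretschmann, R. (2022). Non-asymptotic error estimates for the Laplace approximation in Bayesian inverse problems. *Numerische Mathematik* 150.

Kasprzak, M. J., Giordano, R. and Broderick, T. (2025). How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences. *Journal of Machine Learning Research* 26.

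Katsevich, A. (2025). Improved dimension dependence in the Bernstein–von Mises theorem via a new Laplace approximation bound. *Information and Inference* 14. arXiv:2308.06899.

Katsevich, A. and Spokoiny, V. (2025). A unified theory of the high-dimensional Laplace approximation with application to Bayesian inverse problems. arXiv:2509.07952.

Peiretti, A. and Kasprzak, M. J. (2026). High-dimensional skew-symmetric Laplace approximations: sharper error bounds and a hyperbolic refinement. arXiv:2612.12017.

[S] Spokoiny, V. (2022). Dimension free non-asymptotic bounds on the accuracy of high dimensional Laplace approximation. arXiv:2204.11038. Numbering refers to the arXiv text.

Sprungk, B. (2020). On the local Lipschitz stability of Bayesian inverse problems. *Inverse Problems* 36. arXiv:1906.07120.
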